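\documentclass[preprint]{elsarticle}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\CM}{Cohen-Macaulay}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
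\DeclareMathOperator{\Supp}{Supp}

\title{Big Cohen-Macaulay Algebra Closures and General Elephants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when every big \CM\ algebra closure on a complete local domain is trivial, or equivalently, when every Dietz closure satisfying the Algebra Axiom is trivial. In characteristic $p>0$ this happens exactly for weakly F-regular rings.

We answer the question for all three-dimensional rings with algebraically closed residue field of characteristic zero. The rings in question are the rational singularities that have an anticanonical divisor through the closed point which is regular or has a Du Val, normal crossing, or pinch point singularity. We also answer it for isolated $\Q$-Gorenstein singularities of every dimension. These must be quotient singularities in dimension two, terminal in dimension three, and compound Du Val hypersurfaces in higher dimensions, and these conditions are sufficient.
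\end{abstract}

\maketitle

\section{Introduction}

Big \CM\ algebras were first sought as a tool for the homological conjectures, and they are now known to exist in all characteristics \cite{HH,andre}. They also measure singularities. Each big \CM\ algebra $B$ over a complete local domain $R$ defines a closure operation $\cl_B$, and in characteristic $p>0$ the union of these closures is tight closure \cite[Theorem 11.1]{solid}.

In \cite{RG}, R.G. added an Algebra Axiom to the axioms of Dietz \cite{dietz}. She showed that each $\cl_B$ is a Dietz closure satisfying it, and that each such closure is contained in some $\cl_B$. She deduced that all of these closures are trivial on a weakly F-regular complete local domain of characteristic $p$. She also pointed out that the comparison with tight closure is missing in characteristic zero, and proposed using these closures to characterize singularities.

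Following \cite{schwede}, we call $R$ \emph{weakly BCM-regular} if every $\cl_B$ is trivial. Reduction modulo $p$ suggests that in characteristic zero this should be the klt condition. Yamaguchi \cite{yamaguchi} proved this for $\Q$-Gorenstein rings when one tests only the algebra constructed by Schoutens \cite{schoutens}. Related theories use perfectoid algebras \cite{MS} or resolutions of singularities \cite{EMRS}. These results concern specially constructed algebras or complexes.

In this paper we allow all big \CM\ algebras, and we find a different answer. It is governed by anticanonical divisors, or \emph{elephants} in the language of Reid \cite{reid}. An elephant of a normal \CM\ local ring $R$ is a scheme $\Spec R/I$, where $I$ is a proper ideal isomorphic to the canonical module. We prove:

\begin{introthm}[Theorem~\ref{main}]
Let $R$ be a complete local domain of dimension three with algebraically closed residue field of characteristic zero. Every Dietz closure on $R$ that satisfies the Algebra Axiom is trivial if and only if $R$ has rational singularities and has an elephant that is regular, a Du Val singularity, a normal crossing $xy=0$, or a pinch point $x^2=y^2z$.
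\end{introthm}

No $\Q$-Gorenstein or isolatedness hypothesis is made. For isolated $\Q$-Gorenstein singularities we can treat all dimensions.

\begin{introthm}[Corollary~\ref{isolated}]
The completed local ring of a $d$-dimensional complex variety at an isolated normal $\Q$-Gorenstein singularity is weakly BCM-regular if and only if the singularity is a quotient singularity for $d=2$, terminal for $d=3$, or a compound Du Val hypersurface for $d\ge4$.
\end{introthm}

The substance of these results lies in the non-Gorenstein case, where the property cannot be read off from hyperplane sections. For example, the cones over $\mathbb{P}^1\times\mathbb{P}^1$ polarized by $\OO(1,n)$ are all toric, and their general hyperplane sections are cyclic quotient singularities. They are weakly BCM-regular only for $n\le2$. The property can also be lost on passing from $S$ to $S[[t]]$.

In Section~\ref{dgsection} we pass from differential graded algebras to big \CM\ algebras. This combines Tate's adjunction of variables \cite{tate} with the maximal \CM\ complexes of Roberts \cite{roberts,IMSW}. In Section~\ref{extsection} we extend the anticanonical class to a resolution so that a local cohomology obstruction vanishes. We compare this extension with actual anticanonical divisors by the lifting method of Kawamata and Shokurov, which goes back to \cite{shokurov}. In Section~\ref{threesection} we prove the first theorem. The main construction adjoins a variable of degree one, twisted by the anticanonical class, that kills the socle of the injective hull of the residue field. It is a higher-degree analogue of the torsors used by Brenner \cite{brenner}. The converse rests on Hochster's theory of solid algebras \cite{solid}. Section~\ref{highersection} treats higher dimensions and gives examples. We do not classify all weakly BCM-regular rings of dimension at least four.

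\section{Background}

Throughout, $(R,\m,k)$ is a complete local domain of dimension $d\ge2$, the field $k$ is algebraically closed of characteristic zero, and $U=\Spec R\setminus\{\m\}$. We fix a coefficient field $k\subseteq R$. An $R$-algebra $B$ is \emph{big \CM} if every system of parameters of $R$ is a regular sequence on $B$.

\begin{defn}
For finitely generated modules $N\subseteq M$, the closure $N^{\cl_B}_M$ is the kernel of $M\to B\otimes_R M/N$. The ring $R$ is \emph{weakly BCM-regular} if $\cl_B$ is trivial, that is, if $R\to B$ is pure, for every big \CM\ algebra $B$.
\end{defn}

Since $R$ is complete, $R\to B$ is pure if and only if it splits. It is also equivalent that the socle of the injective hull $E_R$ of $k$ survive in $E_R\otimes_RB$.

\begin{prop}[{\cite[Corollary 3.12 and Proposition 4.1]{RG}}]\label{dietz}
Every $\cl_B$ is a Dietz closure satisfying the Algebra Axiom, and every such closure is contained in some $\cl_B$. Hence $R$ is weakly BCM-regular if and only if all of these closures are trivial.
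\end{prop}

A module $M$ over a domain $A$ is \emph{solid} if $\Hom_A(M,A)\ne0$. Over a complete local domain this holds if and only if the top local cohomology of $M$ is nonzero, so big \CM\ algebras are solid. Solidity is preserved by base change along any map of Noetherian domains \cite[Corollary 2.4 and Theorem 2.12]{solid}.

\begin{lemma}[{cf.\ \cite[Theorem 7.20]{solid}}]\label{surface}
Let $A=k[[u,v]]^G$ with $G$ finite, let $R\to A$ be a local map, and let $B$ be a big \CM\ $R$-algebra. Then $A\to B\otimes_RA$ is pure.
\end{lemma}

\begin{proof}
Since $A\to k[[u,v]]$ splits, we may assume that $G$ is trivial. Put $B'=B\otimes_RA$, and let $V$ be the punctured spectrum of $A$. The socle of $E_A=H^1(V,\OO)$ is spanned by the class of the Koszul extension $0\to\OO\to\OO^2\to\OO\to0$. If this class dies in $H^1(V,B')$, then $u$ and $v$ generate the unit ideal of $H^0(V,B')$. The module $H^1(V,B')$ over this ring is $(u,v)$-power torsion, so it is zero. This contradicts the solidity of $B'$.
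\end{proof}

\begin{notation}
A \emph{model} is a projective birational map $\pi:Y\to\Spec R$ with $Y$ regular, such that $X=\pi^{-1}(\m)_{\mathrm{red}}$ is a divisor. We also require an effective divisor $P$ with $-P$ ample, such that the union of $P$ and the exceptional locus has simple normal crossings. Models exist, and any coherent fractional ideal on a model becomes invertible on a higher model \cite{hironaka,temkin}. A \emph{divisor over $\m$} is a component of $X$ on some model.

We identify a $\Q$-divisor $N$ on a model with its pullbacks, and write $N_E$ for its coefficient along $E$. We write $\OO_Y(N)$ for the sheaf of rational functions $s$ with $\dv(s)+N\ge0$, and $H^i(Y,N)$ for its cohomology. We put $\OO_Y(N+\infty X)=\bigcup_j\OO_Y(N+jX)$. When $R$ is normal, we fix compatible canonical divisors $K$ and $K_Y$ and put $\omega=R(K)$. We take $K=0$ if $R$ is Gorenstein. Then $E_R=H^{d-1}(U,\omega)$, and $\eta$ denotes a generator of its socle.
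\end{notation}

We use Kawamata--Viehweg vanishing and duality in the following form.

\begin{thm}[{\cite[Theorem A]{murayama}}]\label{KV}
Let $N$ be a nef $\Q$-divisor on a model whose fractional part has simple normal crossing support. Then $H^i(Y,K_Y+\ceil N)=0$ for $i>0$. Dually, $H^i_X(Y,-N)=0$ for $i<d$.
\end{thm}

\begin{lemma}\label{soclelifts}
Suppose that $R$ is normal and $K$ is $\Q$-Cartier on $U$. Let $M$ be a $\Q$-divisor that equals $-\pi^*K$ on $Y\setminus X$. If $K_Y+\ceil M$ is not effective, then the image of $\eta$ in $H^{d-1}(Y\setminus X,\pi^*K)$ lifts to $H^{d-1}(Y,-M)$.
\end{lemma}

\begin{proof}
The obstruction is the image of $\eta$ under $E_R\to H^d_X(Y,-M)$. This map is Matlis dual to the inclusion of the ideal $H^0(Y,K_Y+\ceil M)$ in $R$. The ideal is proper, so the map kills the socle.
\end{proof}

The same proof works over a localization of $R$.

\begin{notation}
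Fix a finite affine cover of $Y$. For a quasi-coherent sheaf $\mathcal F$, let $T(\mathcal F)$ be the Thom--Sullivan complex \cite{navarro}. Its elements are families of $\mathcal F$-valued polynomial differential forms on the simplices of the nerve, compatible with restriction to faces. The functor $T$ is exact and $R$-linear. The complex $T(\mathcal F)$ lives in nonnegative degrees and computes $R\Gamma(Y,\mathcal F)$.

We write $T(N)$ for $T(\OO_Y(N))$. The products $T(N)\otimes T(N')\to T(N+N')$ are strictly associative and graded-commutative. Evaluating at a vertex of the nerve, and then at a closed point, gives an $R$-algebra map $T^0(\OO_Y)\to k$. We write $\partial$ for the differential.
\end{notation}

\section{Big \CM\ algebras from differential graded algebras}
\label{dgsection}

\begin{lemma}\label{dglemma}
Let $C$ be a graded-commutative differential graded $R$-algebra in nonnegative cohomological degrees. Suppose that $H^i_\m(C)=0$ for $i<d$, and that there is an $R$-algebra map $C^0\to k$. Then there is a big \CM\ algebra $B$ such that $R\to B$ factors through $C$ in the derived category $D(R)$. In particular, if $R$ is weakly BCM-regular, then $R\to C$ splits in $D(R)$.
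\end{lemma}

\begin{proof}
Let $\underline x$ be a system of parameters, and let $\mathcal K(-)$ denote the tensor product with its Koszul complex, placed in degrees $-d,\dots,0$. Since $\mathcal K(C)\simeq\mathcal K(R\Gamma_\m C)$, and $C$ maps to $k$, we have
\begin{equation}\label{koszul}
H^i(\mathcal K(C))=0\text{ for }i<0,\qquad 1\ne0\text{ in }H^0(\mathcal K(C)).
\end{equation}

Let $z\in C^c$ be a cocycle with $c\ge1$. Adjoin a free graded-commutative variable $y$ of degree $c-1$ with $\partial y=z$. The quotient $C[y]/C$ has an exhaustive filtration whose quotients are copies of $C$, shifted up by nonnegative amounts. Thus $\mathcal K(C[y]/C)$ has no cohomology in negative degrees, and $C[y]$ again satisfies (\ref{koszul}).

Condition (\ref{koszul}) passes to filtered unions. By transfinite induction we obtain an algebra $C_\infty\supseteq C$ in nonnegative degrees that satisfies (\ref{koszul}) and has no cohomology in positive degrees. The ring $B_0=H^0(C_\infty)$ is quasi-isomorphic to $C_\infty$. Hence $\underline x$ is Koszul-regular on $B_0$, and $\underline xB_0\ne B_0$. It follows that $\underline x$ is quasi-regular \cite[Tag 062I]{stacks}, so the $\m$-adic completion $B$ of $B_0$ is big \CM\ \cite[Theorem 8.5.1 and Corollary 8.5.3]{BH}.
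\end{proof}

\begin{remark}\label{nosplit}
If $\eta$ dies in $H^{d-1}(U,\omega\Lt C)$, then $R\to C$ does not split. This is how we will apply the lemma.
\end{remark}

\begin{prop}\label{klt}
Suppose that $R$ is weakly BCM-regular. Then $R$ is normal and has rational singularities. If $d\le3$, then $K$ is $\Q$-Cartier on $U$, and $R_\p$ is klt for every prime $\p$ of height two.
\end{prop}

\begin{proof}
By Theorem~\ref{KV}, Lemma~\ref{dglemma} applies to $T(\OO_Y)$. So $R$ is a direct summand of $R\Gamma(Y,\OO_Y)$. Therefore $R$ equals its normalization, $R$ is \CM, and $\pi_*\omega_Y=\omega$ by duality. This is Kempf's criterion for rational singularities.

Let $d\le3$. Rational surface singularities have finite class groups \cite[Proposition 17.1]{lipman}, so some multiple $rK$ is Cartier at all primes of height at most two. On a suitable model, define a nef $\Q$-divisor $M^+$ by
\begin{equation}\label{Mplus}
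\OO_Y(rM^+)=R(rK)\cdot\OO_Y.
\end{equation}
It equals $\pi^*K$ over the primes of height at most two.

Suppose that $R_\p$ is not klt, and let $V$ be its punctured spectrum. Apply Lemma~\ref{soclelifts} over $R_\p$ and clear denominators. We get a cocycle $e\in T^1(M^+)$ that represents a generator of the socle of $H^1(V,\omega)$. Put
\[
C=\bigoplus_{i\ge0}T(-iM^+)\,y^i,\qquad \deg y=0,\quad \partial y=e.
\]
The complex $C$ is filtered by the complexes $T(-iM^+)$, and $C^0$ maps to $k$ with $y\mapsto0$. So Lemma~\ref{dglemma} applies, by Theorem~\ref{KV}. On $V$ the sheaf $\omega$ is invertible, and $y$ is a cochain of $\omega\otimes C$ with coboundary $e$. Hence $R_\p\to C_\p$ does not split, a contradiction.
\end{proof}

Two-dimensional klt singularities over $k$ are quotient singularities \cite[Proposition 4.18]{KM}. With Lemma~\ref{surface}, this settles dimension two.

\begin{corollary}\label{dimtwo}
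If $d=2$, then $R$ is weakly BCM-regular if and only if it is a quotient singularity.
\end{corollary}

\section{Saturated extensions of divisors}
\label{extsection}

In this section $R$ is normal and $K$ is $\Q$-Cartier on $U$. We let $\Lambda$ be either $0$ or $-K$. We put $\Gamma_\Lambda=\m$ if $\Lambda=0$, and $\Gamma_\Lambda=R(\Lambda)$ otherwise. The elephants of $R$ are defined by the ideals $a\omega$ with $0\ne a\in\Gamma_{-K}$.

\begin{defn}
An \emph{extension} of $\Lambda$ is a nef $\Q$-divisor $M$ on a model such that $M=\pi^*\Lambda$ on $Y\setminus X$ and $\Gamma_\Lambda\subseteq H^0(Y,M)$. If $\Lambda=0$, we also require that $M$ be integral and that $M_E<0$ for all divisors $E$ over $\m$.

The extension is \emph{saturated} if the following holds on every model on which it is defined:
\[
H^1_X(Y,M)=0\quad\text{if }\Lambda\ne0,\qquad\qquad H^0(Y,\OO_Y/\OO_Y(M))=k\quad\text{if }\Lambda=0.
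\]
\end{defn}

Saturated extensions are the ones that give algebras of the right depth. The extension generated by $\Gamma_\Lambda$ is not known in advance to be saturated, because a section on a thickening of $X$ need not lift to $Y$. We first add such sections, and then show that doing so did not affect the inequality that we want.

\begin{lemma}\label{saturate}
For every extension $M^0$ of $\Lambda$ there is a saturated extension $M\ge M^0$ with the following property on all sufficiently high models.
\begin{itemize}
\item[$(*)$] If $M_E>M^0_E$, then there is a $\Q$-divisor $M'\le M$ with $M'_E=M_E$, such that $M'$ is integral near $E$ and $\OO_Y(M')|_E$ is trivial.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $r$ with $rM^0$ integral. Suppose that $M$ is an extension that is not saturated, and that $rM$ is integral. If $\Lambda\ne0$, choose a nonzero element
\[
g\in H^1_X(Y,M)=H^0\bigl(Y,\OO_Y(M+\infty X)/\OO_Y(M)\bigr).
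\]
If $\Lambda=0$, choose a nonzero nilpotent $g\in H^0(Y,\OO_Y/\OO_Y(M))$. One exists because $X$ is connected.

Lift $g$ locally to rational functions $g_\alpha$. On overlaps we have $\dv(g_\alpha-g_\beta)+M\ge0$, so the fractional ideals $(g_\alpha^r)+\OO_Y(rM)$ have the same integral closure there. Pass to a model on which this integral closure is invertible, and write it as $\OO_Y(rM')$. Locally,
\[
M'=\max\{M,-\dv g_\alpha\}.
\]
The divisor $F=M'-M$ is effective, nonzero, and supported on $X$.

An invertible ideal in a local ring is generated by one member of any generating set. Hence $M'=-\dv g_\alpha$ near $\Supp F$. The functions $g_\alpha/g_\beta-1$ vanish on $\Supp F$, so the $g_\alpha$ trivialize $\OO_Y(M')$ on the reduced support of $F$. Thus $M'$ has degree zero on the complete curves in $\Supp F$, and degree at least that of $M$ on all other complete curves. So $M'$ is nef. If $\Lambda=0$, the $g_\alpha$ vanish along $X$, so $M'$ is again negative at every divisor over $\m$. Therefore $M'$ is an extension.

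We claim that this process stops. For $n\in r\mathbb N$, put
\[
J_n(M)=H^0(Y,K_Y+nM)\subseteq R(K+n\Lambda).
\]
This module does not depend on the model. By Theorem~\ref{KV}, the length of $J_n(M')/J_n(M)$ is the Euler characteristic of $\OO_Y(K_Y+nM')/\OO_Y(K_Y+nM)$. It is therefore a polynomial in $n$ of degree at most $d$ that vanishes at $0$.

This polynomial is nonzero. Indeed, if $-P'$ is very ample with $P'\ge0$, then $K_Y+nM'-dP'$ is globally generated, by Theorem~\ref{KV} and Castelnuovo--Mumford regularity. For large $n$, its general section does not lie in $J_n(M)$. So each step strictly enlarges one of $J_r,J_{2r},\dots,J_{dr}$. These lie in fixed Noetherian modules, which proves the claim.

We obtain a chain $M^0\le M^1\le\dots\le M^s=M$ with $M$ saturated. If $M_E>M^0_E$, take the last $i$ with $M^i_E>M^{i-1}_E$. Then $M'=M^i$ satisfies $(*)$.
\end{proof}

\begin{lemma}\label{descend}
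Let $M_1^0,\dots,M_s^0$ be extensions of $\Lambda_1,\dots,\Lambda_s$, where $\sum\Lambda_i=-K$. Let $M_i\ge M_i^0$ be given by Lemma~\ref{saturate}. On a sufficiently high model, if $K_Y+\ceil{\sum M_i}$ is effective, then so is $K_Y+\ceil{\sum M^0_i}$.
\end{lemma}

\begin{proof}
Put $\Delta=-K_Y-\sum M_i$ and $F=\sum(M_i-M_i^0)$. By hypothesis, all coefficients of $\Delta$ are less than $1$. Suppose that this fails for $\Delta+F$.

Choose a rational $\epsilon>0$ so small that the coefficients of $\Delta+\epsilon P$ are less than $1$. Let $c\in(0,1]$ be the least number for which
\[
\Theta=\Delta+cF+\epsilon P
\]
has a coefficient equal to $1$. After slightly increasing the coefficients of $P$ along $X$, we may assume that this occurs at exactly one prime divisor $E$. This divisor lies in $\Supp F$, so $(M_j)_E>(M_j^0)_E$ for some $j$. Write $M=M_j$, $M^0=M_j^0$ and $\Lambda=\Lambda_j$. Then
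\[
M-\Theta=K_Y+\Bigl(M+(1-c)\sum M_i+c\sum M_i^0-\epsilon P\Bigr),
\]
and the divisor in parentheses is ample. By Theorem~\ref{KV}, every section of $N=\ceil{M-\Theta}+E$ on $E$ lifts to $Y$.

Let $M'$ be as in $(*)$. Near $E$ we have
\[
N=M'+\bigl(\ceil{M-M'-\Theta}+E\bigr).
\]
The second summand is effective and does not contain $E$. Hence $N|_E$ has a nonzero section. A lift of it is a rational function $a$ with $\ord_E(a)=-M_E$.

Away from the exceptional divisors, $N$ agrees with $\Lambda$, so $a\in R(\Lambda)$. If $a\in\Gamma_\Lambda$, then $\ord_E(a)\ge-M^0_E>-M_E$. Otherwise $\Lambda=0$ and $a$ is a unit, so $\ord_E(a)=0<-M_E$. Both cases are impossible.
\end{proof}

\section{Elephants in dimension three}
\label{threesection}

In this section $d=3$.

\subsection{An algebra that kills the socle}

The proof of the next proposition uses two variables. The first, $\gamma$, kills $\eta$. The second, $y$, cancels $\gamma$ along the singular curves of $\Spec R$, where $\omega$ need not be invertible.

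\begin{prop}\label{kill}
Suppose that $R$ is weakly BCM-regular, and let $H$ be a saturated extension of $-K$. Then $K_Y+\ceil H$ is effective on every sufficiently high model.
\end{prop}

\begin{proof}
By Proposition~\ref{klt}, $R$ has rational singularities and $U$ is klt. Over $U$ we therefore have $R\pi_*\OO_Y(K_Y+\ceil{-\pi^*K})=\OO_U$, and by duality
\begin{equation}\label{push}
R\pi_*\OO_Y(\pi^*K)=\omega.
\end{equation}
Suppose that $K_Y+\ceil H$ is not effective. By Lemma~\ref{soclelifts}, there is a cocycle $z\in T^2(-H)$ that represents $\eta$ on $Y\setminus X$.

Let $M^+$ be as in (\ref{Mplus}), and put $Q=-H-2M^+$. Then $Q$ agrees with $H$ on $Y\setminus X$. The divisors $-iQ$ for $i\ge0$, and the divisors
\[
-iQ-H=(i-1)H+2iM^+\qquad\text{for }i\ge1,
\]
are nef.

The scheme $U$ has finitely many singular points. Choose $0\ne t\in\m$ that vanishes at none of them. The module $H^2(Y,-Q)$ has finite length, since the fibers of $\pi$ over $U$ have dimension at most one. After replacing $t$ by a power, we may assume that $\dv(t)+H-Q\ge0$, and that $tz=-\partial e$ for some $e\in T^1(-Q)$. Define
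\[
C=\bigoplus_{i\ge0}\Bigl(T(iQ)\,y^i\ \oplus\ T(iQ+H)\,y^i\gamma\Bigr),
\]
where
\[
\deg y=0,\quad \deg\gamma=1,\quad \gamma^2=0,\qquad \partial\gamma=z,\quad \partial y=t\gamma+e.
\]
Our choices ensure that $\partial$ preserves $C$ and that $\partial^2=0$. So $C$ is a graded-commutative differential graded $R$-algebra in nonnegative degrees. Sending $y$ to $0$ gives a map $C^0\to k$.

We check that $H^j_\m(C)=0$ for $j<3$. The order $1<\gamma<y<y\gamma<y^2<\cdots$ filters $C$ by subcomplexes. By Theorem~\ref{KV}, each graded piece other than $T(H)\gamma$ has no local cohomology below degree $3$. For $T(H)\gamma$, the only possible contribution is $H^1_X(Y,H)$, in degree $2$.

If $R$ is not Gorenstein, this group is zero by saturation. If $R$ is Gorenstein, it equals $H^0(Y,\OO_Y/\OO_Y(H))=k$. In that case the connecting map to $H^3_X(Y,\OO_Y)=E_R$ sends $1$ to $\pm\eta$, so it is injective. In both cases Lemma~\ref{dglemma} applies, and $R\to C$ splits.

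Now consider the subcomplex $C_1=T(\OO_Y)\oplus T(Q)y\oplus T(H)\gamma$, and the complex
\[
C_1'=T(\pi^*K+\infty X)\ \oplus\ T(\infty X)\,y\ \oplus\ T(\infty X)\,\gamma,
\]
whose differential is given by the same formulas. Multiplication defines a map $\omega\Lt C_1\to C_1'$.

This map is a quasi-isomorphism over $U$. On the first summands, this follows from (\ref{push}) and rationality. The quotients by the first summands are acyclic where $t$ is invertible. At the points of $U$ where $t$ vanishes, $R$ is regular, and the map of quotients is a quasi-isomorphism by the projection formula.

Since $C_1'$ has no local cohomology, it computes $R\Gamma(U,\omega\Lt C_1)$. In $C_1'$ we have $z=\partial\gamma$. So $\eta$ dies in $H^2(U,\omega\Lt C_1)$, and hence in $H^2(U,\omega\Lt C)$. This contradicts Remark~\ref{nosplit}.
\end{proof}

\begin{defn}
An elephant is \emph{good} if its ring is regular, a Du Val singularity, $k[[x,y,z]]/(xy)$, or $k[[x,y,z]]/(x^2-y^2z)$.
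\end{defn}

\begin{prop}\label{necessary}
Suppose that $R$ is weakly BCM-regular. For a general elephant $D$, the pair $(\Spec R,D)$ has positive log discrepancy at every divisor over $\m$, and $D$ is good.
\end{prop}

\begin{proof}
Write $\Gamma=\Gamma_{-K}$, and define $H_0$ by $\OO_Y(H_0)=\Gamma\cdot\OO_Y$. This need not be an extension of $-K$, because $\Gamma$ need not generate $-\pi^*K$ over the singular points of $U$. We therefore approximate it. Choose $r$ with $rK$ Cartier on $U$. For $n\ge1$, define $H_n$, on a model depending on $n$, by
\[
\OO_Y(rH_n)=\bigl(\Gamma^r+\m^nR(-rK)\bigr)\cdot\OO_Y.
\]
Each $H_n$ is an extension of $-K$. By Lemma~\ref{saturate}, Proposition~\ref{kill} and Lemma~\ref{descend}, the divisor $K_Y+\ceil{H_n}$ is effective on all sufficiently high models. For a fixed divisor $E$ over $\m$, we have $(H_n)_E=(H_0)_E$ when $n$ is large. Hence the integral divisor
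\[
\Delta=-(K_Y+H_0)
\]
has coefficient at most $0$ at every divisor over $\m$.

Fix a model on which $H_0$ is defined. The divisor $\Delta$ is exceptional, and all of its coefficients are at most $1$. Indeed, a component with a larger coefficient would meet $X$, and blowing up this intersection repeatedly would produce a divisor over $\m$ with positive coefficient.

Let $a$ be a general $k$-linear combination of generators of $\Gamma$, and let $D$ be the elephant defined by $a\omega$. Its strict transform $\widetilde D=\dv(a)+H_0$ is a general member of a base point free system. Apply Bertini's theorem to the strata of the exceptional divisor that lie in $X$. This shows that $\widetilde D$ is regular and has normal crossings with the exceptional divisor. Moreover,
\[
K_Y+\widetilde D+\Delta=\dv(a)=\pi^*(K+D).
\]
The boundary $\widetilde D+\Delta$ has coefficients at most $1$, and at most $0$ along $X$. So $(\Spec R,D)$ is log canonical, with positive log discrepancies over $\m$.

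Since $R$ is \CM, $D$ is a Gorenstein surface. Since the pair is log canonical, $D$ is regular or nodal in codimension one. Restricting the last formula to $\widetilde D$ shows that every curve over the closed point of $D$ has nonnegative discrepancy. Thus $D$ is semi-canonical. The Gorenstein semi-canonical surface singularities are exactly those in our list \cite[Theorem 4.21]{KSB}.
\end{proof}

\subsection{Rings with a good elephant}

For non-normal elephants we need a bound on sections over the punctured spectrum. Taking large powers plays the part that the Frobenius map would play in characteristic $p$.

\begin{lemma}\label{bounded}
Let $B$ be a big \CM\ $R$-algebra. Let $\p\subset\q$ be primes of heights one and two, such that $R_\q$ is normal with finite class group. Let $v:B/\q B\to[0,\infty]$ be a valuation that is finite and positive on $\m\setminus\q$. If $f\in H^0(U,B/\p B)$, then the restriction of $f$ to $(B/\q B)_\q$ satisfies $v(f)\ge0$.
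\end{lemma}

\begin{proof}
Some symbolic power of $\p R_\q$ is principal. So there are $0\ne h\in\p$, $c\notin\q$ and $r\ge1$ with $c\p^r\subseteq(h)$. Choose $t\in\m\setminus\q$ such that $h,t$ is part of a system of parameters. After replacing $t$ by a power, we may assume that $tf$ is the image of some $u\in B$.

Locally on $U$ we have $u\in(t,\p)B$. Therefore $cu^{j+r}\in(h,t^j)B$ locally on $U$, for every $j\ge1$. The module $B/(h,t^j)B$ has no $\m$-torsion, so this containment holds in $B$. Since $v(h)=\infty$, we get
\[
v(c)+(j+r)v(u)\ge jv(t).
\]
Here $v(c)$ is finite. Letting $j\to\infty$ gives $v(u)\ge v(t)$.
\end{proof}

\begin{prop}\label{sufficient}
If $R$ has rational singularities and a good elephant, then $R$ is weakly BCM-regular.
\end{prop}

\begin{proof}
Let $A=R/I$ be the ring of the elephant, and let $B$ be a big \CM\ algebra. Since $H^2_\m(R)=H^2_\m(B)=0$, the horizontal maps in the commutative square
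\[
\begin{array}{ccc}
H^2_\m(A)&\longrightarrow&H^3_\m(I)=E_R\\[2pt]
\downarrow&&\downarrow\\[2pt]
H^2_\m(B/IB)&\longrightarrow&H^3_\m(IB)
\end{array}
\]
are injective. The image of the top map contains the socle, and the right-hand map factors through $E_R\otimes B$. So it suffices to show that the left-hand map is injective. If $A$ is regular or Du Val, this follows from Lemma~\ref{surface}.

Otherwise, put $A'=k[[a,b,w]]/(ab)$. If $A$ is a normal crossing, identify $A$ with $A'$ and put $R'=R$. If $A$ is a pinch point, embed it in $A'$ by
\[
x=w(a-b),\qquad y=a+b,\qquad z=w^2.
\]
Then $A$ is the ring of invariants of the involution $(a,b,w)\mapsto(b,a,-w)$. In this case, lift $z$ to $R$ and put $R'=R[w]/(w^2-z)$. This is a complete local domain, because $R$ is normal and $z$ is not a square in $A$.

In both cases $A\to A'$ splits, and $R'$ surjects onto each of $A'/(a)$, $A'/(b)$ and $A'/(a,b)=k[[w]]$. Call the kernels $\p_1$, $\p_2$ and $\q$. The ring $R'_\q$ is \'etale over a localization of $R$. So it is a rational surface singularity, and has finite class group.

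We may replace $B$ by the completion of $B\otimes_RR'$, and so assume that $B$ is a big \CM\ $R'$-algebra. Put $B_i=B/\p_iB$, $\overline B=B/\q B$, and $B'=B_1\times_{\overline B}B_2$. The exact sequence
\[
0\to A'\to A'/(a)\times A'/(b)\to k[[w]]\to0
\]
maps to the exact sequence $0\to B'\to B_1\times B_2\to\overline B\to0$. The map $A\to A'\to B'$ factors through $B/IB$. So it is enough to prove that $H^2_\m(A')\to H^2_\m(B')$ is injective.

The socle of $H^2_\m(A')$ is spanned by the coboundary of $[1/w]\in H^1_\m(k[[w]])$. If it dies, then $[1/w]$ comes from $H^1_\m(B_1)\oplus H^1_\m(B_2)$. Hence there are sections $f_i$ of $B_i$ over the punctured spectrum of $R'$, and an element $g\in\overline B$, with
\begin{equation}\label{pole}
f_1-f_2=1/w+g\qquad\text{in }\overline B[1/w].
\end{equation}

The algebra $\overline B$ is solid over $k[[w]]$, so $w$ is not a unit modulo $w$-power torsion. Thus $\overline B$ maps to a valuation ring in which $w$ is a nonzero nonunit. Passing to a rank one subquotient, we get a valuation $v:\overline B\to[0,\infty]$ with $v(w)=1$. Lemma~\ref{bounded}, applied to $R'$, gives $v(f_i)\ge0$. Since $v(1/w)=-1$, this contradicts (\ref{pole}).
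\end{proof}

Propositions \ref{dietz}, \ref{klt}, \ref{necessary} and \ref{sufficient} now give our main result.

\begin{thm}\label{main}
Let $R$ be a complete local domain of dimension three with algebraically closed residue field of characteristic zero. The following are equivalent.
\begin{enumerate}
\item Every Dietz closure on $R$ that satisfies the Algebra Axiom is trivial.
\item $R$ is a pure subring of each of its big \CM\ algebras.
\item $R$ has rational singularities and a good elephant.
\end{enumerate}
When these hold, the general elephant is good.
\end{thm}

\section{Higher dimensions and examples}
\label{highersection}

\subsection{Rings that are Gorenstein on the punctured spectrum}

We call a local ring \emph{compound Du Val} if its quotient by some regular sequence is a regular or Du Val surface. Such a ring is a hypersurface; we include regular rings.

When $d\ge4$, the variable that kills $\eta$ has degree $d-2$. The next lemma lets us allow poles of order $d-3$ in the cocycle that represents $\eta$.

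\begin{lemma}\label{truncate}
Suppose that $R$ is normal. Let $L$ be a saturated extension of $0$. Put $\Omega=T(\infty X)$, filtered by $F_w=T(wL)$ for $w\in\mathbb Z$. There is a differential graded $R$-subalgebra $C_L\subseteq\Omega$ such that:
\begin{enumerate}
\item $C_L^0=k\oplus F_1^0$, and $F^c_{2-c}\subseteq C_L^c\subseteq F^c_{1-c}$ for $c\ge1$;
\item $H^c(\Omega/C_L)=0$ for $c\le d-2$;
\item every class in $H^{d-1}(Y,(2-d)L)$ is represented by a cocycle in $C_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G_w=F_w/F_{w+1}$. For $c\ge1$, choose a $k$-linear complement $W^c$ to the coboundaries in $G^c_{1-c}$. Let $C_L^c$ be its preimage in $F^c_{1-c}$, and define $C_L^0$ as in (1). Since $\m\subseteq F_1^0$, we have $R\subseteq C_L^0$.

Put $N_j=\bigoplus_cF^c_{j-c}$. Both $N_1\cdot N_1$ and $\partial N_1$ lie in $N_2$, and $N_2\subseteq C_L\subseteq k\oplus N_1$. So $C_L$ is a differential graded subalgebra.

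The filtration induced on $\Omega/C_L$ is exhaustive and vanishes for $w\ge1$. Its graded pieces are $(\tau^{\le0}G_0)/k$ for $w=0$, and $\tau^{\le-w}G_w$ for $w<0$. The first is acyclic, because $L$ is saturated. For $w<0$, Theorem~\ref{KV} shows that $F_w$ and $F_{w+1}$ have no local cohomology below degree $d$. Hence $H^c(G_w)=0$ for $c\le d-2$. This proves (2).

Finally, a cocycle in $F^{d-1}_{2-d}$ can be changed by a coboundary so that its class in $G_{2-d}$ lies in $W^{d-1}$. This proves (3).
\end{proof}

\begin{thm}\label{higher}
Suppose that $d\ge4$, that $R$ is weakly BCM-regular, and that $U$ is Gorenstein. Then the general elephant of $R$ is compound Du Val.
\end{thm}

\begin{proof}
By Proposition~\ref{klt}, $R$ has rational singularities. Define $H_0$ and $L_0$ by $\OO_Y(H_0)=\Gamma_{-K}\cdot\OO_Y$ and $\OO_Y(L_0)=\m\OO_Y$. These are extensions of $-K$ and $0$. Let $H$ and $L$ be the saturated extensions given by Lemma~\ref{saturate}, with $H=L$ if $R$ is Gorenstein. They are integral divisors. We claim that $K_Y+H+(d-3)L$ is effective.

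Suppose not. By Lemma~\ref{soclelifts}, $\eta$ is represented by a cocycle
\[
z\in T^{d-1}\bigl(-H-(d-3)L\bigr).
\]
If $R$ is Gorenstein, Lemma~\ref{truncate}(3) lets us take $z\in C_L$. Then $\eta$ dies in $H^d_\m(C_L)=H^{d-1}(\Omega/C_L)$. By parts (1) and (2) of that lemma, Lemma~\ref{dglemma} applies to $C_L$, and we have a contradiction.

If $R$ is not Gorenstein, let $\gamma$ be a graded-commutative variable of degree $d-2$ with $\partial\gamma=z$. Put
\[
\Omega'=\bigoplus_{i\ge0}T(iH+\infty X)\,\gamma^i,
\]
where only $i=0,1$ occur if $d$ is odd. Since $d\ge4$, the terms with $i\ge2$ lie in degrees at least $d$. Define $C\subseteq\Omega'$ by
\[
C^c=C_L^c\oplus T^{c-d+2}(H)\,\gamma\quad\text{for }c\le d-1,\qquad\qquad C^c=\Omega'^{\,c}\quad\text{for }c\ge d.
\]
We have $z\cdot T^0(H)\subseteq F^{d-1}_{3-d}\subseteq C_L$, so $C$ is closed under $\partial$. A product that involves $\gamma$ and has degree at most $d-1$ has its other factor in $C_L^0$ or $C_L^1$. Both of these lie in $T(\OO_Y)$, so $C$ is closed under products.

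The complex $\Omega'/C$ has no cohomology in degrees at most $d-2$. For the part without $\gamma$, this is Lemma~\ref{truncate}(2). The part linear in $\gamma$ can contribute only $H^1_X(Y,H)$, which is zero. Since $\Omega'$ has no local cohomology, $H^j_\m(C)=0$ for $j<d$. Also $C^0=C_L^0$ maps to $k$. So $R\to C$ splits, by Lemma~\ref{dglemma}.

On the other hand, $\Omega'/C$ is $\m$-power torsion and $\omega$ is invertible on $U$. Hence $R\Gamma(U,\omega\Lt C)$ is computed by $\bigoplus_iT(\pi^*K+iH+\infty X)\gamma^i$. In this complex $z=\partial\gamma$, which contradicts Remark~\ref{nosplit}. This proves the claim.

By Lemma~\ref{descend}, $K_Y+H_0+(d-3)L_0$ is effective. Choose general elements $a\in\Gamma_{-K}$ and $x_1,\dots,x_{d-3}\in\m$. Then $A=R/(a\omega,x_1,\dots,x_{d-3})$ is Gorenstein of dimension two. View these elements as sections of $H_0$ and $L_0$. By Bertini's theorem, they cut out a resolution $\widetilde S$ of $\Spec A$, with canonical class
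\[
\bigl(K_Y+H_0+(d-3)L_0\bigr)\big|_{\widetilde S}.
\]
The section $1$ of this divisor maps to a generator of $\omega_A=A$ under adjunction. So $H^0(\widetilde S,\omega_{\widetilde S})=\omega_A$. By Kempf's criterion, $A$ is a rational Gorenstein surface singularity. It is therefore regular or Du Val.
\end{proof}

\begin{corollary}\label{qgor}
Suppose that $d\ge4$, that $R$ is normal and $\Q$-Gorenstein, and that $U$ is Gorenstein. Then $R$ is weakly BCM-regular if and only if it is compound Du Val.
\end{corollary}

\begin{proof}
Suppose that $A=R/(x_1,\dots,x_{d-2})$ is regular or Du Val, with $\underline x$ a regular sequence. Let $B$ be a big \CM\ algebra. The maps
\[
H^2_\m(A)\to H^2_\m(B/\underline xB)\to H^d_\m(B)
\]
are injective, the first by Lemma~\ref{surface}. Since $H^2_\m(A)$ contains the socle of $E_R=H^d_\m(R)$, the map $R\to B$ is pure.

Conversely, suppose that $R$ is weakly BCM-regular, and let $D$ be a compound Du Val elephant, given by Theorem~\ref{higher}. It is a hypersurface of dimension at least three, so its punctured spectrum is simply connected \cite[X.3.4]{SGA2}.

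The index one cover $R'$ of $R$ is a complete normal local domain that is \'etale over $U$. Since $D$ is $\Q$-Cartier, its preimage in $\Spec R'$ is cut out set-theoretically by one equation. This preimage therefore has connected punctured spectrum \cite[XIII.2.1]{SGA2}. So the cover has degree one, and $R$ is Gorenstein. Then $D$ is a principal divisor, and $R$ is compound Du Val.
\end{proof}

\begin{corollary}\label{isolated}
Let $R$ be the completed local ring of a $d$-dimensional complex variety at an isolated normal $\Q$-Gorenstein singularity. Then $R$ is weakly BCM-regular if and only if the singularity is a quotient singularity for $d=2$, terminal for $d=3$, or compound Du Val for $d\ge4$.
\end{corollary}

\begin{proof}
The cases $d=2$ and $d\ge4$ are Corollaries \ref{dimtwo} and \ref{qgor}. Let $d=3$. Terminal singularities are rational, and their general elephants are Du Val \cite[(6.4)]{reid}. So they are weakly BCM-regular by Theorem~\ref{main}.

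Conversely, let $D$ be as in Proposition~\ref{necessary}. Since $K+D$ is Cartier, the log discrepancies of the pair are integers, so they are at least $1$ over $\m$. The divisor $D$ is $\Q$-Cartier and passes through $\m$. Hence the log discrepancies of $\Spec R$ over $\m$ exceed $1$, and the singularity is terminal.
\end{proof}

\subsection{Examples}

\begin{eg}
Let $R$ be the completed cone over the rational normal scroll $\Sigma=S(a,b)$, where $1\le a\le b$. We claim that $R$ is weakly BCM-regular if and only if $a\le2$.

Let $h$ be the hyperplane class, $f$ a ruling, and $\sigma\sim h-bf$ a section of degree $a$. Then
\[
-K_\Sigma-h\sim\sigma+(2-a)f.
\]
If $a=2$, the cone over $\sigma$ is an elephant of type $A_1$. If $a=1$, the cone over $\sigma+f$ is a normal crossing elephant. Since $R$ is toric, it has rational singularities, and Theorem~\ref{main} applies.

Now let $a\ge3$. We have $R(-K)=\prod_jH^0(\Sigma,-K_\Sigma+jh)$, and the factors with $j<0$ vanish. An elephant whose equation has initial degree $j$ has log discrepancy $-j\le0$ along the blowup of the vertex. By Proposition~\ref{necessary}, $R$ is not weakly BCM-regular.

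The scroll $S(n,n)$ is $\mathbb P^1\times\mathbb P^1$ with the polarization $\OO(1,n)$, which gives the example in the introduction. In every case, the general hyperplane section of $R$ is the cone over a rational normal curve, and is weakly BCM-regular by Corollary~\ref{dimtwo}. So weak BCM-regularity does not deform.
\end{eg}

\begin{eg}
Let $S$ be a two-dimensional quotient singularity, so that $S$ is weakly BCM-regular. Then $S[[t]]$ is weakly BCM-regular if and only if $S$ is Du Val or a cyclic quotient.

If $S$ is Du Val, then $t=0$ is a good elephant. If $S$ is a cyclic quotient, the product of its toric boundary with the $t$-axis is a normal crossing elephant.

Conversely, suppose that $S$ is not Gorenstein and that $S[[t]]$ is weakly BCM-regular. Every elephant $D$ then contains the $t$-axis. Localizing a general one at the generic point of the axis gives a log canonical surface pair with $D\ne0$ and $K+D$ Cartier. By the classification of such pairs \cite[Theorem 4.15]{KM}, the resolution graph of $S$ is a chain. So $S$ is a cyclic quotient.
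\end{eg}

For $d\ge4$, Theorem~\ref{higher} gives only a necessary condition when $R$ is not $\Q$-Gorenstein, and it does not apply when $U$ is not Gorenstein. The proof of Proposition~\ref{sufficient} does not carry over, since it uses that elephants are surfaces, and Lemma~\ref{surface} fails for solid algebras in dimension three \cite{robertssolid}. We leave these cases open.

\end{document}
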